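\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Densities of Gaussian Gabor systems]{A short proof of the density theorems for Gaussian Gabor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belov, Borichev and Kuznetsov showed that a complete and minimal Gaussian Gabor system can have upper density $1/\pi$, that completeness forces upper density at least $1/(3\pi)$, and that minimal systems obey a sharp inequality between the two densities. We give short proofs of all these results, without any approximation theorem for subharmonic functions. Both examples are zero sets of random combinations of explicit entire functions. The bound $1/(3\pi)$ is replaced by $1/(2\pi)$, which is optimal for complete systems.
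\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma(x)=2^{1/4}e^{-\pi x^2}$. A set $\Lambda\subset\C$ generates the Gaussian Gabor system
$$
\G_\Lambda=\{e^{2\pi i\omega x}\gamma(x-t):\ t+i\omega\in\Lambda\}\subset L^2(\mathbb R).
$$
Write $n_\Lambda(r)=\card\{\lambda\in\Lambda:|\lambda|<r\}$ and
$$
\D_+(\Lambda)=\limsup_{r\to\infty}\frac{n_\Lambda(r)}{\pi r^2},\qquad
\D_-(\Lambda)=\liminf_{r\to\infty}\frac{n_\Lambda(r)}{\pi r^2}.
$$
We call a system \emph{exact} if it is complete and minimal.

For regularly distributed $\Lambda$, Ascensi, Lyubarskii and Seip \cite{ALS} proved that exactness of $\G_\Lambda$ confines the density to $[2/\pi,1]$; see \cite{Kon} for related results in other orders of growth. Belov, Borichev and Kuznetsov \cite{BBK} dropped regularity and found exact systems with upper densities as small as $1/\pi$ and as large as $e$. For each example they assemble a subharmonic function piece by piece, turn it into an entire function by Yulmukhametov's approximation theorem \cite{Yul}, and then work around the exceptional discs of that theorem.

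Here we start from entire functions $f_j$ and take the zeros of $\sum\xi_jf_j$, with Gaussian coefficients $\xi_j$. Only the size of $\sum|f_j|^2$ then matters (Lemma~\ref{random}). For the density $1/\pi$, three functions suffice: the constant $1$, a function growing along a spiral, and its mirror image. For the large densities, the $f_j$ are monomials. The lower bound for complete systems follows from the product formula for $\sinh$.

Several ideas are borrowed. From \cite{BBK} we keep the slowly rotating direction of growth, the radial profile of the second example, the final adjustment of finitely many zeros, and the Jensen argument for Theorem~\ref{large}\,(b). Gaussian power series were used to produce uniqueness sets by Shapiro \cite{Sh} and by Lyons and Zhai \cite{LZ}; Lemma~\ref{random} adapts their method, with harmonic measure in place of circular means. Making a function entire by subtracting a Cauchy integral is a classical device, used for spiral domains by Kennedy \cite{Ken}. The constant $1/(2\pi)$ is not new either: it can be read off from Khabibullin's sharp estimate of the least type of an entire function vanishing on a given sequence \cite{Kh}. None of the results of these papers is used below.

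\subsection{The Fock space}
Let $\F$ be the space of entire functions $H$ with
$$
\|H\|^2=\int_\C|H(z)|^2e^{-\pi|z|^2}\,dm_2(z)<\infty,
$$
where $m_2$ is area measure. Its reproducing kernels are $k_\lambda(z)=e^{\pi\bar\lambda z}$. Hence $|H(z)|\le\|H\|e^{\pi|z|^2/2}$, and, as polynomials are dense,
\begin{equation}\label{decay}
H(z)=o\bigl(e^{\pi|z|^2/2}\bigr),\qquad |z|\to\infty,\quad H\in\F.
\end{equation}
The Bargmann transform is a unitary map of $L^2(\mathbb R)$ onto $\F$ which sends the element of $\G_\Lambda$ indexed by $\lambda$ to a multiple of $k_{\bar\lambda}$; see \cite[Section 3.4]{Gr}. The space $\F$ is invariant under $H(z)\mapsto\overline{H(\bar z)}$. Therefore $\G_\Lambda$ is complete (minimal) if and only if $\{k_\lambda\}_{\lambda\in\Lambda}$ is. Completeness means that $\Lambda$ is a uniqueness set for $\F$. Minimality means that for each $\lambda\in\Lambda$ some $H\in\F$ vanishes on $\Lambda\setminus\{\lambda\}$ but not at $\lambda$.

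\section{Main results}

The following are the two theorems of \cite{BBK}, except that Theorem~\ref{small}\,(b) is stated there with $1/(3\pi)$. Put $\tau(t)=t\log(e/t)$. This function increases from $0$ to $1$ on $(0,1]$, decreases strictly on $[1,\infty)$, and vanishes at $e$.

\begin{theorem}\label{small}
\begin{itemize}
\item[(a)] Some exact system $\G_\Lambda$ has $\D_+(\Lambda)=1/\pi$.
\item[(b)] Every complete system $\G_\Lambda$ has $\D_+(\Lambda)\ge1/(2\pi)$, and this fails for any larger constant.
\end{itemize}
\end{theorem}

\begin{theorem}\label{large}
\begin{itemize}
\item[(a)] For each $\beta\in[0,1)$, some exact system $\G_\Lambda$ has $\D_+(\Lambda)>1$ and $\D_-(\Lambda)=\tau(\D_+(\Lambda))=\beta$.
\item[(b)] Every minimal system $\G_\Lambda$ with $\D_+(\Lambda)>1$ satisfies $\D_-(\Lambda)\le\tau(\D_+(\Lambda))$.
\end{itemize}
\end{theorem}

Thus $e$ is the largest upper density of an exact system. We do not determine the infimum of these densities; it lies in $[1/(2\pi),1/\pi]$.

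We prove both theorems in their equivalent Fock space form, with $\{k_\lambda\}_{\lambda\in\Lambda}$ in place of $\G_\Lambda$.

\section{Proofs}

For a nondecreasing function $n\ge0$, put $N(r)=\int_1^rn(t)\,dt/t$; when $n=n_\Lambda$ we write $N_\Lambda$. For $q>1$ we have $n(r)\log q\le N(qr)-N(r)\le n(qr)\log q$. Hence
\begin{equation}\label{density}
\limsup_{r\to\infty}\frac{n(r)}{\pi r^2}
=\lim_{q\downarrow1}\,\limsup_{r\to\infty}\frac{N(qr)-N(r)}{\pi r^2\log q},
\end{equation}
and likewise for $\liminf$. In particular, both densities are determined by $N$ up to an error $o(r^2)$.

Both examples come from the next lemma.

\begin{lemma}\label{random}
Let $f_0=1,f_1,f_2,\dots$ be a finite or infinite sequence of entire functions, and let $S=(\sum_j|f_j|^2)^{1/2}$. Suppose that, for some $C,c>0$,
\begin{itemize}
\item[(i)] $S(z)\le C(1+|z|)e^{\pi|z|^2/2}$ on $\C$;
\item[(ii)] $S(z)\ge ce^{\pi|z|^2/2}$ on a sequence of Jordan curves $\Gamma_k$ surrounding $0$, with $\dist(0,\Gamma_k)\to\infty$.
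\end{itemize}
Then there is a set $\Lambda$ such that $\{k_\lambda\}_{\lambda\in\Lambda}$ is exact in $\F$ and
\begin{equation}\label{count}
N_\Lambda(r)=\frac1{2\pi}\int_0^{2\pi}\log S(re^{i\varphi})\,d\varphi+o(r^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of entire functions square integrable with the weight $(1+|z|)^{-6}e^{-\pi|z|^2}$. By (i), $\sum\|f_j\|_{\mathcal H}^2<\infty$. So, for independent standard complex Gaussians $\xi_j$, the series $F=\sum\xi_jf_j$ converges in mean square to a random element of $\mathcal H$. The function $F-\xi_0$ is independent of $\xi_0$ and has at most countably many critical values. Hence, almost surely, the zeros of $F$ are simple; also $F(0)\ne0$.

For a probability measure $\mu$ on $\C$, put
$$
Y(\mu)=\int\Bigl|\log\frac{|F|}S\Bigr|\,d\mu .
$$
Each $F(z)/S(z)$ is a standard Gaussian, so $\mathbb E\,Y(\mu)=\mathbb E\bigl|\log|\xi_0|\bigr|$ is finite and independent of $\mu$. Let $\sigma_k$ be normalized arc length on $|z|=k$, and let $\mu_k$ be harmonic measure at $0$ for the interior of $\Gamma_k$. By monotone convergence and Fatou's lemma, almost surely
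$$
\sum_kk^{-2}Y(\sigma_k)<\infty,\qquad\liminf_{k\to\infty}Y(\mu_k)<\infty.
$$
Fix an $F$ with all these properties, and let $Z$ be its zero set.

\emph{Counting.} Since $Y(\sigma_k)=o(k^2)$, Jensen's formula gives \eqref{count} for $Z$ at integer radii. By (i), $n_Z(r)\le N_Z(er)=O(r^2)$, so $N_Z(k+1)-N_Z(k)=O(k)$. The circular means of the subharmonic function $\log S$ are nondecreasing, and \eqref{count} for $Z$ follows at all radii.

\emph{Completeness.} Suppose that a nonzero $H\in\F$ vanishes on $Z$. Then $H=FG$ with $G$ entire. Dividing by a power of $z$, we may assume that $G(0)\ne0$. But
$$
\log|G(0)|\le\int\log|G|\,d\mu_k\le\max_{\Gamma_k}\log\frac{|H|}S+Y(\mu_k),
$$
and the maximum tends to $-\infty$ by (ii) and \eqref{decay}. This contradiction shows that $Z$ is a uniqueness set. In particular, $Z$ is infinite.

\emph{Minimality.} Since $F\in\mathcal H$, dividing out three of its zeros gives an element of $\F$. Delete these three points from $Z$ one at a time, and let $\Lambda$ be the last uniqueness set in this chain. Then \eqref{count} still holds, and some nonzero $H\in\F$ vanishes on $\Lambda\setminus\{\lambda_0\}$ for a point $\lambda_0\in\Lambda$. If $\lambda\in\Lambda\setminus\{\lambda_0\}$ is a zero of $H$ of order $p$, then
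$H(z)(z-\lambda_0)^p/(z-\lambda)^p$
belongs to $\F$ and vanishes on $\Lambda\setminus\{\lambda\}$. Neither this function nor $H$ vanishes on all of $\Lambda$, so the system is minimal.
\end{proof}

Next we construct a function with the maximal growth $e^{\pi|z|^2/2}$ along a spiral. Put
$$
h(w)=\log w+\frac1{2w}\quad(\Re w>0),\qquad\theta(r)=h(\log r)\quad(r\ge e).
$$
Then $\theta$ increases to infinity, and $\theta(qr)-\theta(r)\to0$ for fixed $q$. Let $b$ be the $2\pi$-periodic function equal to $\cos2t$ for $|t|\le\pi/4$ and to $0$ for $\pi/4\le|t|\le\pi$.

\begin{lemma}\label{spiral}
There is an entire function $E$ such that, as $r\to\infty$, uniformly in $\varphi$,
\begin{gather}
|E(re^{i\varphi})|\le e^{\pi r^2/2}+O(1),\qquad
|E(re^{i\theta(r)})|=e^{\pi r^2/2}+O(1),\label{peak}\\
\log^+|E(re^{i\varphi})|=\frac{\pi r^2}2\bigl(b(\varphi-\theta(r))+o(1)\bigr).\label{profile}
\end{gather}
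\end{lemma}

\begin{proof}
Let $R$ be large. On the domain
$$
\Omega=\{z=re^{i(\theta(r)+t)}:\ r>R,\ |t|<1\}
$$
use the branch $\log z=\log r+i(\theta(r)+t)$. The equation $w+ih(w)=\log z$ can be written as
$$
(w-\log r-it)+i\bigl(h(w)-h(\log r)\bigr)=0,
$$
and the second term is $O(1/\log r)$ for $|w-\log r|\le2$. By Rouch\'e's theorem, there is exactly one root $w=x+iy$ in the disc $|w-\log r|<2$. It is simple, and hence holomorphic in $z\in\Omega$. Moreover, $w=\log r+it+O(1/\log r)$, and $w=\log r$ when $t=0$. Define
$$
\psi(z)=\frac\pi2\,e^{2w}\Bigl(1+\frac iw\Bigr).
$$
(The choice is made so that $\psi'(z)=\pi\bar z$ on the spiral $t=0$.) Then
\begin{equation}\label{rough}
\Re\psi(z)=\frac{\pi r^2}2\bigl(\cos2t+o(1)\bigr).
\end{equation}
Since $\log r=x-\Im h(w)$, we also have the identity
$$
\frac{\pi r^2}2-\Re\psi(z)=\frac\pi2\,e^{2x}\bigl(2\sin^2y+\rho(x,y)\bigr),
$$
where $\rho(x,y)=e^{-2\Im h(w)}-1+\Im(e^{2iy}/w)$. Here
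$$
\rho(x,0)=0,\qquad\partial_y\rho(x,0)=-2h'(x)+\frac2x-\frac1{x^2}=0,
$$
and $\partial_y^2\rho=O(1/x)$ for $|y|\le2$. So $\rho=O(y^2/x)$, whereas $2\sin^2y\ge y^2/3$ for $|y|\le2$. Thus, if $R$ is large enough,
\begin{equation}\label{fine}
\Re\psi(z)\le\frac{\pi r^2}2\ \text{ on }\Omega,\quad\text{with equality for }t=0.
\end{equation}

Take a smooth cutoff $\chi=\chi_1(r)\chi_2(t)$, $0\le\chi\le1$, which equals $1$ when $r\ge R+2$ and $|t|\le0.8$, and vanishes when $r\le R+1$ or $|t|\ge0.9$. Its gradient is bounded. Extend $\chi e^\psi$ by zero to $\C$. Because $0.8>\pi/4$, \eqref{rough} shows that $e^\psi=O(e^{-cr^2})$ for $0.8\le|t|<1$, with some $c>0$. Hence $g=\bar\partial(\chi e^\psi)=e^\psi\bar\partial\chi$ is smooth, bounded and integrable. Its Cauchy transform
$$
v(z)=\frac1\pi\int_\C\frac{g(\zeta)}{z-\zeta}\,dm_2(\zeta)
$$
is therefore bounded and satisfies $\bar\partial v=g$. So $E=\chi e^\psi-v$ is entire, and $E=\chi e^\psi+O(1)$. Now \eqref{fine} gives \eqref{peak}, and \eqref{rough} gives \eqref{profile}.
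\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Part (a). Apply Lemma~\ref{random} to the three functions $1$, $E(z)$ and $\overline{E(\bar z)}$. Condition (i) holds by \eqref{peak}. The arc
$$
\{re^{i\theta(r)}:\ 2\pi k\le\theta(r)\le2\pi k+\pi\}
$$
joins the positive half-axis to the negative one through the upper half-plane. Together with its mirror image it forms a Jordan curve $\Gamma_k$ around $0$, and \eqref{peak} gives (ii) for large $k$.

By \eqref{count} and \eqref{profile}, the resulting exact system satisfies $N_\Lambda(r)=\frac{\pi r^2}2J(\theta(r))+o(r^2)$, where
$$
J(\alpha)=\frac1{2\pi}\int_0^{2\pi}\max\{b(\varphi-\alpha),b(\varphi+\alpha)\}\,d\varphi.
$$
The integral of $b$ over a period is $1$. Hence $J\le1/\pi$, with equality at $\alpha=\pi/2$, where the two supports are disjoint. As $J$ is continuous and periodic, $J(\theta(qr))-J(\theta(r))\to0$, and \eqref{density} yields
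$$
\D_+(\Lambda)=\limsup_{r\to\infty}J(\theta(r))=\frac1\pi.
$$

Part (b). Suppose that $\pi\D_+(\Lambda)<C<1/2$. List the points $a_j$ of $\Lambda$ in order of nondecreasing modulus. Then $|a_j|^2\ge j/C$ for $j\ge j_0$, and
$$
\Bigl|\prod_{j\ge j_0}\Bigl(1-\frac{z^4}{a_j^4}\Bigr)\Bigr|
\le\prod_{j\ge1}\Bigl(1+\frac{C^2|z|^4}{j^2}\Bigr)
=\frac{\sinh\pi C|z|^2}{\pi C|z|^2}\le e^{\pi C|z|^2}.
$$
Multiplying the product on the left by $\prod_{j<j_0}(z-a_j)$, we get a nonzero element of $\F$ vanishing on $\Lambda$. So the system is incomplete.

For sharpness we use Carlson's theorem \cite[Section 5.81]{T}: a function holomorphic in $\Re w\ge0$, of size $O(e^{\kappa|w|})$ with $\kappa<\pi$, and vanishing at $0,1,2,\dots$ is identically zero. Let $C>1/2$ and $\Lambda=\{\sqrt{j/C}:j\ge1\}$. If $H\in\F$ vanishes on $\Lambda$, the theorem applies to $H(\sqrt{(w+1)/C})$ with $\kappa=\pi/(2C)$. Thus $\Lambda$ is a uniqueness set of density $C/\pi$.
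\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Part (a). Choose $a\in(1,e]$ with $\tau(a)=\beta$. It suffices to find an exact system with $\D_-(\Lambda)\ge\beta$ and $\D_+(\Lambda)\ge a$. Indeed, part (b), proved independently below, then gives
$$
\beta\le\D_-(\Lambda)\le\tau(\D_+(\Lambda))\le\tau(a)=\beta.
$$

For $n\ge1$, let $n^*$ be the largest factorial not exceeding $n$. With the convention $0^0=1$, put
$$
f_0=1,\qquad f_n(z)=\beta^{(n-n^*)/2}\Bigl(\frac{e\pi}n\Bigr)^{n/2}z^n.
$$
Write $s=\pi r^2$, so that $|f_n|^2=\beta^{n-n^*}(es/n)^n$ on $|z|=r$. We have
\begin{equation}\label{monomial}
(es/n)^n=e^{s\tau(n/s)}\le e^s,
\end{equation}
with equality for $s=n$, and $(es/n)^n\le e^{-n}$ for $n\ge e^2s$. Hence $M(r)=\max_{n\ge0}|f_n(r)|$ satisfies
$$
M(r)\le S(z)\le C(1+r)M(r),\qquad M(r)\le e^{s/2},
$$
and $M(r)=e^{s/2}$ on the circles $s=k!$. Lemma~\ref{random} gives an exact system with $N_\Lambda(r)=\log M(r)+o(r^2)$.

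Let $\nu(r)$ be the largest index at which the maximum $M(r)$ is attained. The function $\log M$ is convex and piecewise linear in $\log r$, with right derivative $\nu$. So, by \eqref{density},
$$
\D_-(\Lambda)=\liminf_{r\to\infty}\frac{\nu(r)}s,\qquad
\D_+(\Lambda)=\limsup_{r\to\infty}\frac{\nu(r)}s.
$$
If $\beta>0$, the inequality $(1+1/n)^n\le e$ shows that $|f_{n+1}/f_n|^2\ge\beta s/(n+1)$. Taking $n=\nu(r)$, we get $\nu(r)+1>\beta s$. Thus $\D_-(\Lambda)\ge\beta$, which is trivial for $\beta=0$.

Now fix $\alpha\in(1,a)$ and let $s=k!/\alpha$ with $k$ large. If $1\le n<k!$, then $n^*/s\le\alpha/k$. With $d=n-n^*$, \eqref{monomial} gives
$$
|f_n|^2\le\Bigl(\frac{es}{n^*}\Bigr)^{n^*}\Bigl(\frac{e\beta s}d\Bigr)^d\le e^{s(\tau(\alpha/k)+\beta)},
$$
where the second factor is $1$ if $d=0$. On the other hand, $|f_{k!}|^2=e^{s\tau(\alpha)}$. Since $\tau(\alpha)>\beta$ and $\tau(\alpha/k)\to0$, we have $\nu(r)\ge k!=\alpha s$ for large $k$. Hence $\D_+(\Lambda)\ge a$.

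Part (b). Some nonzero element of $\F$ vanishes on all of $\Lambda$ but one point. By Jensen's formula, $N_\Lambda(r)\le\pi r^2/2+O(\log r)$; in particular, the densities are finite. Let $1<\alpha<\D_+(\Lambda)$ and $\delta<\D_-(\Lambda)$. Then $n_\Lambda(t)\ge\delta\pi t^2$ for all large $t$, and $n_\Lambda(R)\ge\alpha\pi R^2$ for some arbitrarily large $R$. For such $R$, splitting the integral at $R$ gives
$$
\frac{\pi R^2}2(\delta+\alpha\log\alpha)-O(1)\le N_\Lambda(\sqrt\alpha\,R)\le\frac{\pi R^2}2\,\alpha+O(\log R).
$$
Thus $\delta\le\tau(\alpha)$. It remains to let $\delta\uparrow\D_-(\Lambda)$ and $\alpha\uparrow\D_+(\Lambda)$.
\end{proof}

\end{document}
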